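\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\begin{document}
\title[Gaps between zeros of $\xi'(s)$]{Smaller and larger gaps between zeros of the derivative of the Riemann $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06}

\begin{abstract}
On the Riemann hypothesis, we show that consecutive zeros of $\xi'(s)$ are less than $0.546$ average spacings apart for a positive proportion of the zeros, and more than $2.34$ average spacings apart for another positive proportion. Bui obtained the constants $0.796$ and $1.18$ for a positive proportion of the gaps, and $0.7203$ and $1.5$ for infinitely many gaps.
\end{abstract}
\maketitle

\section{Introduction}

Let
\begin{equation*}
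\xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)
\end{equation*}
be the Riemann $\xi$-function. The Riemann hypothesis (RH) places the zeros of both $\xi(s)$ and $\xi'(s)$ on the critical line. We then denote them by $\frac12+i\gamma$ and $\frac12+i\gamma_1$, respectively, and always count them with multiplicity. If $\gamma_1'$ is the ordinate following $\gamma_1>0$, put
\begin{equation*}
\delta(\gamma_1)=(\gamma_1'-\gamma_1)\frac{\log\gamma_1}{2\pi}.
\end{equation*}
These normalized gaps have mean $1$, and conjecturally their lower and upper limits are $0$ and $\infty$. Their connection with the spacing of the zeros of $\zeta(s)$ is explained by Farmer and Gonek \cite{FG}.

Bui \cite{B} proved on RH that the lower limit is less than $0.7203$ and that the upper limit exceeds $1.5$. For the real zeros of the derivative of Hardy's function $Z(t)$, Bui and Hall \cite{BH} showed unconditionally that the upper limit exceeds $1.9$. On RH their bound carries over to $\xi'(s)$ (see Remark \ref{rZ} below). Our first result is

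\begin{theo}\label{t1}
If RH holds, then
\begin{equation*}
\liminf_{\gamma_1}\delta(\gamma_1)<0.546\quad\text{and}\quad\limsup_{\gamma_1}\delta(\gamma_1)>2.34.
\end{equation*}
\end{theo}

\begin{rem}
For the zeros of $\zeta(s)$ on RH, the lower limit is at most $1/2$, by Bondarenko and Heap \cite{BoH} and by Durkan and Pearce-Crump \cite{DP}, and the upper limit exceeds $3.638$ \cite{DP}. Differentiation makes zeros more evenly spaced \cite{FR}, so weaker constants are to be expected for $\xi'(s)$.
\end{rem}

To measure how often such gaps occur, let $D^{+}(\alpha)$ and $D^{-}(\alpha)$ be the upper and lower limits, as $T\to\infty$, of
\begin{equation*}
\frac{2\pi}{T\log T}\,\#\{0<\gamma_1\leq T:\ \delta(\gamma_1)\leq\alpha\}.
\end{equation*}
On RH, Farmer and Gonek \cite{FG} deduced $D^-(0.91)>0$ from their pair correlation theorem, and Bui \cite{B} obtained $D^-(0.796)>0$ and $D^+(1.18)<1$. We show that the constants of Theorem \ref{t1} are admissible here as well.

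\begin{theo}\label{t2}
If RH holds, then
\begin{equation*}
D^{-}(0.546)>0\quad\text{and}\quad D^{+}(2.34)<1.
\end{equation*}
\end{theo}

\begin{rem}
We do not reach the conjectured values $0$ and $\infty$, nor the value $1/2$ known for the small gaps of $\zeta(s)$. More elaborate coefficients would probably improve both constants slightly.
\end{rem}

As in \cite{B}, we compute a weighted average of the number of zeros in a short interval. This method goes back to Mueller \cite{Mu}, Montgomery and Odlyzko \cite{MO}, and Conrey, Ghosh and Gonek \cite{CGG}, and its use for positive proportions to \cite{CGGGH}. We take two further ideas from Durkan and Pearce-Crump \cite{DP}. For large gaps between zeros of Dirichlet $L$-functions, they form the weight from reduced fractions instead of integers. For a positive proportion of small gaps of $\zeta(s)$, they delete the small primes from a M\"obius weight and bound its moments by the explicit formula.

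The main new point is the mean value of a weight formed from fractions over the zeros of $\xi'(s)$. The coefficients of $\xi''/\xi'(s)$ are not confined to prime powers, so numerators and denominators interact, and we sum this interaction as a rapidly convergent series. It turns out that for $\xi'(s)$ the fractions are effective for small gaps as well as for large ones.

Section 2 introduces the weight and states the mean value formula. The lemmas are collected in Section 3, and Theorems \ref{t1} and \ref{t2} are proved in Sections 4 and 5.

\section{Initial manipulations}

From now on RH is assumed. Let $T$ be large, and set
\begin{equation*}
L=\log T,\qquad y=T^{1/2}L^{-2},\qquad\Delta=T/L,\qquad u_n=\frac{\log n}{\log y}.
\end{equation*}
We call a quantity negligible if it is $O(T^{-C})$ for every fixed $C$. The entire function
\begin{equation*}
w(z)=\frac{1}{\sqrt\pi\,\Delta}\int_{5T/4}^{7T/4}e^{-(z-v)^2/\Delta^2}dv
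\end{equation*}
satisfies $0<w\leq1$ on the real line, where its integral is $T/2$. For $|\Im z|\leq\Delta$ we have
\begin{equation}\label{w}
w(z)\ll1,\quad\text{and}\quad w(z)\ll e^{-L^2/100}\ \text{ if }\Re z\notin[9T/8,15T/8].
\end{equation}

Fix a real number $r\neq0$. For each $0<\varepsilon<1/4$, fix a smooth function $\psi=\psi_\varepsilon$ supported in $[\varepsilon,2]$, with $0\leq\psi\leq1$ and $\psi=1$ on $[2\varepsilon,1]$. Let $a(n)$ be the multiplicative function supported on squarefree integers with
\begin{equation*}
a(p)=r\psi(u_p).
\end{equation*}
Let $f$ be a smooth real function on $\mathbb R$, compactly supported in $(0,\infty)$ and not identically zero on $(0,1)$. We write $f[n]=f(1-u_n)$, so that $f[n]=0$ for $n\geq y$, and define
\begin{equation*}
M(s)=\sum_{(m,n)=1}\frac{a(m)a(n)f[m]f[n]}{m^sn^{1-s}},\qquad W(z)=M(\tfrac12+iz)M(\tfrac12-iz).
\end{equation*}
For real $t$ we have $W(t)=|M(\frac12+it)|^2$.

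Given $\alpha>0$, let $N_\alpha(t)$ be the number of $\gamma_1$ with $|\gamma_1-t|\leq\pi\alpha/L$, and put
\begin{equation*}
S_0=\int_T^{2T}W(t)w(t)dt,\quad S_1=\int_T^{2T}N_\alpha(t)W(t)w(t)dt,\quad h(\alpha,M)=\frac{S_1}{S_0}.
\end{equation*}
Implied constants may depend on $\alpha$, $r$, $\varepsilon$ and $f$.

If $h(\alpha,M)>1$, then $N_\alpha(t)\geq2$ for some $t\in[T,2T]$, which gives a gap of length at most $2\pi\alpha/L$. If $h(\alpha,M)<1$, then $N_\alpha(t)=0$ for some such $t$, which gives a gap of length greater than $2\pi\alpha/L$.

To describe $h(\alpha,M)$, we attach to a continuous real function $g\not\equiv0$ on $[0,1]$ the function
\begin{equation}\label{A}
A_g(u)=\frac{\int_u^1(1-v)^{r^2-1}g(v)g(v-u)dv}{\int_0^1(1-v)^{r^2-1}g(v)^2dv}\qquad(0\leq u\leq1).
\end{equation}
For $x>0$ and $l\geq1$ let
\begin{align*}
I&=\int_0^1(e^{ru}-r-1)\frac{\sin xu}{u}A_g(u)du,\\
K_l&=\frac{r^l}{(l-1)!}\int_0^1u^{l-1}e^{(r+ix)u}A_g(u)du,
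\end{align*}
and
\begin{equation}\label{Phi}
\Phi(x,r,g)=x+2I+\sum_{l=1}^\infty\frac{\Im(K_l^2)}{l}.
\end{equation}

\begin{prop}\label{p}
Let $\alpha>0$, $r\ne0$ and $\eta>0$, and let $g$ be a nonzero real polynomial. One can choose $\varepsilon$ and $f$, independently of $T$, so that for all large $T$ we have $S_0\asymp T$ and
\begin{equation*}
\Big|h(\alpha,M)-\frac2\pi\Phi\Big(\frac{\pi\alpha}{2},r,g\Big)\Big|<\eta.
\end{equation*}
\end{prop}

The formula in \cite{B} for an ordinary Dirichlet polynomial has $x+I$ in place of \eqref{Phi}. Here numerators and denominators contribute $I$ each, and the series accounts for their interaction.

We shall verify that
\begin{equation}\label{goal}
\Phi(3.68,\,3,\,1+24v+30v^2)<\frac\pi2<\Phi(0.8576,\,-\tfrac32,\,1+\tfrac74v).
\end{equation}
The corresponding values of $\alpha$ are
\begin{equation}\label{alphas}
\lambda=\frac2\pi\cdot3.68=2.3427\ldots\quad\text{and}\quad\mu=\frac2\pi\cdot0.8576=0.54596\ldots.
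\end{equation}
Theorem \ref{t1} therefore follows from Proposition \ref{p} and \eqref{goal}. For Theorem \ref{t2} we need in addition that the weight cannot concentrate on a set of small measure.

\section{Auxiliary lemmas}

We write $\Xi(z)=\xi(\frac12+iz)$. The first lemma is classical.

\begin{lemm}\label{l1}
The zeros of $\Xi'$ are real. In any bounded interval, the number of $\gamma$ and the number of $\gamma_1$ differ by at most one.
\end{lemm}
\begin{proof}
By Hadamard's theorem,
\begin{equation*}
\frac{\Xi'}{\Xi}(z)=\sum_{\gamma>0}\Big(\frac1{z-\gamma}+\frac1{z+\gamma}\Big).
\end{equation*}
This has nonzero imaginary part off the real axis, and it has negative derivative and runs from $+\infty$ to $-\infty$ between neighbouring poles. So $\Xi'$ has exactly one zero between neighbouring distinct zeros of $\Xi$. Its only other zeros are those of order $k-1$ at the zeros of $\Xi$ of order $k$. Hence the two sequences interlace.
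\end{proof}

\begin{rem}\label{rZ}
By Stirling's formula, $Z'/Z(t)-\Xi'/\Xi(t)$ and its derivative are bounded for large $t$. Littlewood's bound $S(t)\ll\log t/\log\log t$ \cite[Theorem 14.13]{T} gives
\begin{equation*}
-\Big(\frac{\Xi'}{\Xi}\Big)'(t)=\sum_\gamma\frac1{(t-\gamma)^2}\gg\log t\log\log t.
\end{equation*}
So $Z'$ also has exactly one zero between large neighbouring distinct zeros of $\Xi$, and it lies within $o(1/\log t)$ of the zero of $\Xi'$. Corresponding normalized gaps thus differ by $o(1)$. In particular, on RH the constant $1.9$ of \cite{BH} may be replaced by $2.34$.
\end{rem}

Next we need a form of the expansion of $\xi''/\xi'$ due to Farmer and Gonek \cite{FG}. Let $P(s)=-\zeta'/\zeta(s)$ and $P(s)^j=\sum_k\Lambda_j(k)k^{-s}$. Then $0\leq\Lambda_j(k)\leq(\log k)^j$, and $\Lambda_j(k)=0$ if $k$ has fewer than $j$ prime factors, counted with multiplicity. Put
\begin{equation*}
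c(1)=\frac L2,\qquad c(k)=-\Lambda(k)+\log k\sum_{j\geq1}\frac{\Lambda_j(k)}{j}\Big(\frac2L\Big)^j\quad(k\geq2).
\end{equation*}
If $k$ is a product of $j\geq1$ distinct primes, then
\begin{equation}\label{csq}
\frac{c(k)}{\log k}=-\mathbf 1_{j=1}+(j-1)!\prod_{p|k}\frac{2\log p}{L}.
\end{equation}

\begin{lemm}\label{l2}
Let $\Omega$ be the rectangle $T\leq\Re z\leq2T$, $|\Im z|\leq\Delta$. There are functions $c(k,z)$, holomorphic on $\Omega$, such that
\begin{equation*}
\frac{\xi''}{\xi'}(\tfrac12+iz)=\sum_{k=1}^\infty\frac{c(k,z)}{k^{1/2+iz}}\qquad(z\in\Omega,\ \Im z=-1).
\end{equation*}
The numbers $C(k)=\max_\Omega|c(k,z)|$ satisfy $\sum_kC(k)k^{-3/2}\ll L$. If $k\leq y^2$ has at most $2/\varepsilon$ prime factors, counted with multiplicity, then $c(k)\ll L$ and $c(k,z)=c(k)+O(1)$ on $\Omega$.
\end{lemm}
\begin{proof}
Let $s=\frac12+iz$. We have $\xi'/\xi=G-P$, where
\begin{equation*}
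G(s)=\frac1s+\frac1{s-1}-\frac{\log\pi}2+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big).
\end{equation*}
For $z\in\Omega$, Stirling's formula gives $G=L/2+O(1)$ and $G'\ll1/T$. When $\Im z=-1$ we have $\Re s=3/2$, so $P\ll1$ and
\begin{equation*}
\frac{\xi''}{\xi'}=G-P+\frac{G'-P'}{G-P}=G-P+(G'-P')\sum_{j\geq0}\frac{P^j}{G^{j+1}}.
\end{equation*}
Since $-P'P^{j-1}=-(P^j)'/j$, the expansion holds with $c(1,z)=G+G'/G$ and
\begin{equation*}
c(k,z)=-\Lambda(k)+\sum_{j\geq1}\frac{\Lambda_j(k)}{G^j}\Big(\frac{\log k}j+\frac{G'}G\Big)\qquad(k\geq2).
\end{equation*}
As $|G|\geq L/3$, we obtain
\begin{equation*}
\sum_{k\geq2}\frac{C(k)}{k^{3/2}}\ll1+\sum_{j\geq1}\Big(\frac{3P(3/2)}{L}\Big)^j\ll1.
\end{equation*}
In the last assertion only $j\leq2/\varepsilon$ occur. It follows from $\Lambda_j(k)\ll L^j$ and $G^{-j}=(2/L)^j+O(L^{-j-1})$.
\end{proof}

For $u\geq0$ we define
\begin{equation*}
B(u)=\sum_m\frac{a(m)^2}{m}f(1-u_m)f(1-u_m-u),
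\end{equation*}
which vanishes for $u\geq1$. Let $\mathcal R$ be the set of squarefree integers up to $y$ with no prime factor below $y^\varepsilon$. Its elements have at most $1/\varepsilon$ prime factors, and by Mertens' theorem
\begin{equation}\label{rough}
\sum_{m\in\mathcal R}\frac1m\ll1,\qquad\sum_{\substack{m,n\in\mathcal R\\(m,n)>1}}\frac1{mn}\ll\sum_{p\geq y^\varepsilon}\frac1{p^2}\ll y^{-\varepsilon}.
\end{equation}

\begin{lemm}\label{l3}
We have $2S_0/T=B(0)^2+O(L^{-1})$ and
\begin{align*}
\frac{2S_1}{T}={}&\alpha B(0)^2+O(L^{-1})\\
&+\frac2\pi\sum_{\substack{(d,e)=1\\de>1}}\frac{a(d)a(e)B(u_d)B(u_e)}{de}\,\frac{c(de)}{\log de}\sin\Big(\frac{\pi\alpha\log de}{L}\Big).
\end{align*}
\end{lemm}
\begin{proof}
Multiplying out gives $W(z)=\sum_q\omega(q)q^{iz}$, where $q$ runs over positive rationals and
\begin{equation*}
\omega(q)=\sum_{\substack{(m,n')=(m',n)=1\\m'n'/(mn)=q}}\frac{a(m)a(n)a(m')a(n')f[m]f[n]f[m']f[n']}{\sqrt{mnm'n'}}.
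\end{equation*}
We have $\sum_q|\omega(q)|\ll y^2$, and each $q$ which occurs has numerator and denominator at most $y^2$. Hence, for positive integers $k$,
\begin{equation}\label{sep}
|\log(q/k)|\geq\frac{1}{2y^2}=\frac{L^3}{2\Delta}\qquad(k\neq q).
\end{equation}

We first describe the terms in which $q$ is an integer $k$. The equation $m'n'=kmn$ and the coprimality conditions force $m'=md$ and $n'=ne$, with $de=k$. Therefore
\begin{equation*}
\frac{\omega(k)}{\sqrt k}=\sum_{de=k}\ \sum_{(m,ne)=(md,n)=1}\frac{a(m)a(md)a(n)a(ne)f[m]f[md]f[n]f[ne]}{mnde}.
\end{equation*}
All four variables lie in $\mathcal R$, so $\sum_k|\omega(k)|k^{-1/2}\ll1$. By \eqref{rough}, coprimality between any two of them can be imposed or dropped at a total cost of $O(y^{-\varepsilon})$. Thus for any function $\kappa$ with $|\kappa|\leq1$,
\begin{equation}\label{diag}
\sum_{k\geq1}\frac{\omega(k)\kappa(k)}{\sqrt k}=\sum_{(d,e)=1}\frac{a(d)a(e)B(u_d)B(u_e)}{de}\kappa(de)+O(y^{-\varepsilon}).
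\end{equation}
In particular $\omega(1)=B(0)^2+O(y^{-\varepsilon})$.

The integral $S_0$ may be extended to $\mathbb R$ with negligible error. Since
\begin{equation*}
\int_{-\infty}^\infty w(t)q^{it}dt\ll T\exp\big(-\tfrac14\Delta^2\log^2q\big),
\end{equation*}
the terms $q\ne1$ are negligible by \eqref{sep}. This proves the first assertion.

For the second, we write $S_1=\int_{-\pi\alpha/L}^{\pi\alpha/L}\Sigma(\tau)d\tau$, where
\begin{equation*}
\Sigma(\tau)=\sum_{T\leq\gamma_1+\tau\leq2T}W(\gamma_1+\tau)w(\gamma_1+\tau).
\end{equation*}
By Lemma \ref{l1} there are $T_1\in[T,T+1]$ and $T_2\in[2T-1,2T]$ at distance $\gg1/L$ from every $\gamma_1$. We integrate $(\Xi''/\Xi')(z)W(z+\tau)w(z+\tau)$ around the rectangle with vertices $T_1\pm i$ and $T_2\pm i$. On the vertical sides
\begin{equation*}
\frac{\Xi''}{\Xi'}(z)=\frac1z+\sum_{\gamma_1>0}\frac{2z}{z^2-\gamma_1^2}\ll TL^2
\end{equation*}
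and $W(z+\tau)\ll y^4$. By \eqref{w} these sides are negligible, and so are the zeros near the ends of the range. The integrand is real on the real axis, so the two horizontal sides make conjugate contributions to the sum of residues. By Lemma \ref{l2} we obtain, up to a negligible error,
\begin{equation}\label{exp}
\Sigma(\tau)=\frac1\pi\Re\sum_q\sum_{k\geq1}\frac{\omega(q)q^{i\tau}}{\sqrt k}\int_{T_1-i}^{T_2-i}c(k,z)\Big(\frac qk\Big)^{iz}w(z+\tau)dz.
\end{equation}

If $k>q$ we move the path to $\Im z=-\Delta$, and if $k<q$ to $\Im z=\Delta$, joining it to the original endpoints by vertical segments. In both cases $|(q/k)^{iz}|\leq q/k$ on the vertical segments, and by \eqref{sep} we have $|(q/k)^{iz}|\leq(q/k)e^{-L^3/4}$ on the horizontal one. By \eqref{w} the integral is $\ll C(k)(q/k)Te^{-L^2/100}$. So the terms $k\neq q$ contribute
\begin{equation*}
\ll y^4Te^{-L^2/100}\sum_kC(k)k^{-3/2},
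\end{equation*}
which is negligible.

If $k=q$ and $\omega(k)\neq0$, the last assertion of Lemma \ref{l2} applies. Moving the path to the real axis, we find that the integral in \eqref{exp} is $c(k)T/2+O(T)$. Hence
\begin{equation*}
\Sigma(\tau)=\frac{T}{2\pi}\sum_{k\geq1}\frac{\omega(k)c(k)}{\sqrt k}\cos(\tau\log k)+O(T).
\end{equation*}
It remains to integrate over $\tau$ and to apply \eqref{diag}.
\end{proof}

The following lemma shows that nothing is lost by deleting the small primes.

\begin{lemm}\label{l4}
Fix $f$. For each sufficiently small $\varepsilon$, as $T\to\infty$, the number $B(0)$ tends to a positive limit and $B(u)/B(0)$ tends uniformly to a continuous function $A^{\varepsilon}(u)$, which vanishes for $u\geq1$. As $\varepsilon\to0$, the functions $A^\varepsilon$ remain uniformly bounded and tend to $A_f$ pointwise on $[0,1]$.
\end{lemm}
\begin{proof}
Write the terms of $B(u)$ with $j$ prime factors as $1/j!$ times a sum over $j$-tuples of distinct primes. Only $j\leq1/\varepsilon$ occur, and allowing repeated primes costs $O(y^{-\varepsilon})$. By Mertens' theorem,
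\begin{equation}\label{mert}
\sum_{p_1,\dots,p_j\in[y^\varepsilon,y^2]}\frac{F(u_{p_1},\dots,u_{p_j})}{p_1\cdots p_j}\longrightarrow\int_{[\varepsilon,2]^j}F(v_1,\dots,v_j)\frac{dv_1\cdots dv_j}{v_1\cdots v_j}
\end{equation}
for continuous $F$. Consequently
\begin{equation}\label{Blim}
B(u)\longrightarrow\int f(1-v)f(1-v-u)d\nu_\varepsilon(v),
\end{equation}
where
\begin{equation*}
\nu_\varepsilon=\sum_{j\geq0}\frac1{j!}\Big(r^2\psi(v)^2\frac{dv}v\Big)^{*j},
\end{equation*}
the powers being additive convolutions and the term $j=0$ the unit mass at $0$. The convergence is uniform in $u$, since $B'(u)\ll1$ by \eqref{rough}.

The integral in \eqref{Blim} involves only the values of $\psi$ on $[0,1]$, so we may redefine $\psi$ to be $1$ on $[1,\infty)$ when computing it. For $z>0$ we then have
\begin{equation*}
\frac{\int e^{-zv}d\nu_\varepsilon(v)}{\int e^{-v}d\nu_\varepsilon(v)}=\exp\Big(r^2\int_0^\infty\psi(v)^2\,\frac{e^{-zv}-e^{-v}}{v}dv\Big)\longrightarrow z^{-r^2}
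\end{equation*}
as $\varepsilon\to0$. The limit is the Laplace transform of $v^{r^2-1}dv/\Gamma(r^2)$. By the continuity theorem for Laplace transforms \cite[\S XIII.1]{Fe}, the measures $\nu_\varepsilon/\int e^{-v}d\nu_\varepsilon$ converge to this measure when tested against continuous functions of compact support in $[0,\infty)$. In particular their masses on $[0,1]$ stay bounded. The lemma follows from \eqref{Blim} on replacing $v$ by $1-v$.
\end{proof}

The last lemma is needed only for Theorem \ref{t2}.

\begin{lemm}\label{l5}
We have
\begin{equation*}
\int_T^{2T}(1+N_\alpha(t))^2W(t)^2dt\ll T.
\end{equation*}
\end{lemm}
\begin{proof}
Let $\ell=\log y$, $t\in[T,2T]$ and
\begin{equation*}
Q(t)=1+\sum_\gamma\frac1{1+\ell^2(\gamma-t)^2}.
\end{equation*}
By Lemma \ref{l1}, $N_\alpha(t)\ll Q(t)$. It is therefore enough to show that
\begin{equation}\label{two}
\int_T^{2T}Q(t)^{2k}dt\ll_kT\quad(k\in\mathbb N),\qquad M(\tfrac12+it)\ll Q(t)^{2/\varepsilon}.
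\end{equation}

Let $\phi$ be continuous, piecewise smooth and supported in $[-2,2]$. Suppose that $F(z)=\int\phi(u)e^{iuz}du$ satisfies $|F(z)|\leq Ce^{2|\Im z|}/(1+|z|^2)$, so that also $\phi\ll C$. Weil's explicit formula \cite[Theorem 12.13]{MV} gives
\begin{align*}
\sum_\gamma F(\ell(\gamma-t))={}&F(\ell(\tfrac i2-t))+F(\ell(-\tfrac i2-t))\\
&+\frac1{2\pi}\int_{-\infty}^\infty F(\ell(v-t))\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iv}2\Big)-\log\pi\Big)dv\\
&-\frac1\ell\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\phi(u_n)n^{-it}+\phi(-u_n)n^{it}\big).
\end{align*}
The first two lines on the right are $O(C)$, as is the contribution of the proper prime powers. Hence
\begin{equation}\label{ef}
\sum_\gamma F(\ell(\gamma-t))=-\sum_p\frac{u_p}{\sqrt p}\big(\phi(u_p)p^{-it}+\phi(-u_p)p^{it}\big)+O(C).
\end{equation}

First take $\phi(u)=\max(0,1/k-|u|)^2$. Then $F(z)=4z^{-3}(z/k-\sin(z/k))$, which is $\gg_k1/(1+z^2)$ for real $z$. So
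\begin{equation*}
Q(t)\ll_k1+\Big|\sum_{p\leq y^{1/k}}\frac{u_p\phi(u_p)}{p^{1/2+it}}\Big|.
\end{equation*}
The $k$th power of this sum has length at most $y$. By the mean value theorem for Dirichlet polynomials, the integral of its squared modulus over $[T,2T]$ is $\ll_kT(\sum_{p\leq y}u_p^2/p)^k\ll_kT$. This is the first half of \eqref{two}.

Next take $\phi(u)=\psi(u)e^{-ivu}/u$ with $v$ real. Two integrations by parts show that $C\ll1+v^2$ is admissible, and \eqref{ef} yields
\begin{equation}\label{D}
D_v(t):=\sum_p\frac{\psi(u_p)e^{-ivu_p}}{p^{1/2+it}}\ll(1+v^2)Q(t).
\end{equation}
By Fourier inversion, $f(1-u)=\int\tilde f(v)e^{-ivu}dv$ with $\tilde f$ rapidly decreasing. Hence $M(\frac12+it)$ equals
\begin{equation*}
\sum_{0\leq j,k\leq1/\varepsilon}\frac{r^{j+k}}{j!k!}\iint\tilde f(v)\tilde f(v')\sum{}^{*}\prod_{b\leq j}\frac{\psi(u_{p_b})e^{-ivu_{p_b}}}{p_b^{1/2+it}}\prod_{b\leq k}\frac{\psi(u_{q_b})e^{-iv'u_{q_b}}}{q_b^{1/2-it}}\,dvdv',
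\end{equation*}
where $\sum^*$ runs over distinct primes $p_1,\dots,p_j,q_1,\dots,q_k$. By inclusion and exclusion over coincidences among the primes, $\sum^*$ is a fixed linear combination of products of at most $j+k$ sums over a single prime. Each such sum is $D_v(t)$, or $\overline{D_{-v'}(t)}$, or comes from two or more coinciding primes. In the last case its modulus is at most $\sum_{y^\varepsilon\leq p\leq y^2}1/p\ll1$. The second half of \eqref{two} now follows from \eqref{D} and the decay of $\tilde f$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We begin by proving Proposition \ref{p}. Put $x=\pi\alpha/2$, and fix for the moment $f$ and a small $\varepsilon$. In Lemma \ref{l3}, we group the terms according to the numbers $j$ and $k$ of prime factors of $d$ and $e$. We insert \eqref{csq}, and note that $2\log y/L\to1$. As before, the primes may be allowed to coincide at a cost of $O(y^{-\varepsilon})$. By Lemma \ref{l4} and \eqref{mert}, $S_0\asymp T$ and
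\begin{equation}\label{heps}
\begin{split}
\frac\pi2\lim_{T\to\infty}h(\alpha,M)={}&x-2r\int_0^1\psi(u)\frac{\sin xu}uA^\varepsilon(u)du\\
&+\sum_{\substack{j,k\geq0\\j+k\geq1}}\frac{(j+k-1)!}{j!k!}r^{j+k}\,\Im(E_j^\varepsilon E_k^\varepsilon).
\end{split}
\end{equation}
Here $E_0^\varepsilon=1$ and, with $V=v_1+\dots+v_j$,
\begin{equation*}
E_j^\varepsilon=\int_{\substack{v_1,\dots,v_j\geq0\\V\leq1}}\psi(v_1)\cdots\psi(v_j)e^{ixV}A^\varepsilon(V)dv_1\cdots dv_j.
\end{equation*}
The first integral in \eqref{heps} comes from the term $-\mathbf 1_{j=1}$ of \eqref{csq}, the prime being either $d$ or $e$. In the series, the product in \eqref{csq} has cancelled the denominator on the right of \eqref{mert}.

Uniformly for small $\varepsilon$ we have $E_j^\varepsilon\ll1/j!$, so the general term of the series is $\ll(2|r|)^{j+k}/(j!k!)$. By Lemma \ref{l4} and dominated convergence, the right side of \eqref{heps} tends, as $\varepsilon\to0$, to
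\begin{equation}\label{h0}
\begin{split}
&x-2r\int_0^1\frac{\sin xu}uA_f(u)du+2\sum_{j\geq1}\frac{r^j}{j}\Im E_j\\
&\qquad+\sum_{j,k\geq1}\frac{(j+k-1)!}{j!k!}r^{j+k}\Im(E_jE_k),
\end{split}
\end{equation}
where
\begin{equation*}
E_j=\int_0^1\frac{u^{j-1}}{(j-1)!}e^{ixu}A_f(u)du.
\end{equation*}
Since $\sum_{j\geq1}r^ju^{j-1}/j!=(e^{ru}-1)/u$, the first line of \eqref{h0} is $x+2I$, formed with $g=f$. For the second line, Vandermonde's identity gives
\begin{equation*}
\sum_{l\geq1}\frac1l\binom{j-1}{l-1}\binom{k-1}{l-1}=\frac1j\sum_{l\geq1}\binom jl\binom{k-1}{k-l}=\frac{(j+k-1)!}{j!k!},
\end{equation*}
and expanding $e^{ru}$ shows that $\sum_{j\geq l}\binom{j-1}{l-1}r^jE_j=K_l$. All the sums converge absolutely, so the second line is $\sum_l\Im(K_l^2)/l$. Thus \eqref{h0} equals $\Phi(x,r,f)$.

Finally, given the polynomial $g$, take a uniformly bounded sequence of admissible functions $f$ tending to $g$ pointwise on $(0,1]$. Then $A_f\to A_g$ boundedly, and hence $\Phi(x,r,f)\to\Phi(x,r,g)$. Choosing first $f$ and then $\varepsilon$, we obtain Proposition \ref{p}.

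\medskip

We turn to \eqref{goal}. Let $b=r+ix$ and
\begin{equation*}
m_j=\int_0^1\frac{u^{j-1}}{(j-1)!}A_g(u)du\qquad(j\geq1).
\end{equation*}
Expanding the exponentials, we have
\begin{equation}\label{ser}
\begin{split}
I&=\sum_{j\geq1}\frac{m_j}j\,\Im\big(b^j-(r+1)(ix)^j\big),\\
K_l&=r^l\sum_{j\geq l}\binom{j-1}{l-1}b^{j-l}m_j.
\end{split}
\end{equation}
If $g(v)=g_0+g_1v+g_2v^2/2$, then \eqref{A} and the beta integral give $m_j=n_j/n_0$, where
\begin{equation}\label{nj}
n_j=\sum_{0\leq k,k'\leq2}\binom{j+k+k'}{k'}\frac{g_kg_{k'}}{(r^2+1)_{j+k+k'}}\qquad(j\geq0)
\end{equation}
and $(z)_n=z(z+1)\cdots(z+n-1)$. In our two cases these numbers are rational. Their rounded values are as follows.
\begin{equation*}
\begin{array}{c|l|l}
&\text{large gaps}&\text{small gaps}\\
\hline
b&3+3.68i&-1.5+0.8576i\\
(g_0,g_1,g_2)&(1,24,60)&(1,7/4,0)\\
\hline
m_1&0.1285159&0.3231598\\
m_2&0.0137260&0.0777498\\
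m_3&1.27896\cdot10^{-3}&1.49806\cdot10^{-2}\\
m_4&1.06694\cdot10^{-4}&2.41226\cdot10^{-3}\\
m_5&8.09924\cdot10^{-6}&3.33966\cdot10^{-4}\\
m_6&5.6580\cdot10^{-7}&4.0571\cdot10^{-5}\\
m_7&3.6680\cdot10^{-8}&4.3919\cdot10^{-6}\\
m_8&2.2212\cdot10^{-9}&4.2881\cdot10^{-7}\\
m_9&1.263\cdot10^{-10}&3.813\cdot10^{-8}\\
m_{10}&6.774\cdot10^{-12}&3.11\cdot10^{-9}\\
m_{11}&3.44\cdot10^{-13}&2.35\cdot10^{-10}\\
m_{12}&1.66\cdot10^{-14}&1.65\cdot10^{-11}
\end{array}
\end{equation*}
Summing the terms $j\leq12$ of \eqref{ser} gives the approximations
\begin{equation*}
\begin{array}{c|r|r}
&\text{large gaps}&\text{small gaps}\\
\hline
I&-1.17532&0.33571\\
K_1&0.44995+0.24233i&-0.34208-0.05743i\\
K_2&0.14014+0.15186i&0.09693+0.02832i\\
K_3&0.03329+0.06162i&-0.02343-0.00911i\\
K_4&0.00600+0.01972i&0.00493+0.00230i\\
K_5&0.00068+0.00533i&-0.00092-0.00049i
\end{array}
\end{equation*}

We now bound what has been omitted. Since all $g_k\geq0$, a termwise comparison in \eqref{nj} shows that
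\begin{equation}\label{ratio}
\frac{m_{j+1}}{m_j}\leq\frac{j+3}{(j+1)(j+3+r^2)}.
\end{equation}
In both cases this gives $|b|m_{j+1}\leq0.24\,m_j$ for $j\geq12$. The $j$th terms in \eqref{ser} are bounded in modulus by
\begin{equation*}
\frac{5|b|^jm_j}{j}\quad\text{and}\quad|r|^l\binom{j-1}{l-1}|b|^{j-l}m_j,
\end{equation*}
respectively. For $l\leq5$ and $j=13$, these bounds are less than $2.6\cdot10^{-5}$ by \eqref{ratio}. Each further step in $j$ multiplies them by at most $\frac{13}{9}\cdot0.24<0.35$. So every tail is less than $4\cdot10^{-5}$ and, allowing for rounding, every entry of the second table is within $5\cdot10^{-5}$ of the true value.

Since $A_g\geq0$, we also have $|K_l|\leq|r|^le^{\max(r,0)}m_l$. For $l=6$ this bound is less than $0.0084$, and by \eqref{ratio} each further step multiplies it by at most $3/7$. Hence $\sum_{l\geq6}|K_l|^2/l<2\cdot10^{-5}$.

Substituting into \eqref{Phi}, we find, with errors less than $2\cdot10^{-4}$,
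\begin{align*}
\Phi(3.68,\,3,\,1+24v+30v^2)&\approx1.57014,\\
\Phi(0.8576,\,-\tfrac32,\,1+\tfrac74v)&\approx1.57120.
\end{align*}
As $\pi/2=1.570796\ldots$, this proves \eqref{goal}.

By Proposition \ref{p}, there are therefore two choices $M_1$, $M_2$ of $M$, each with $S_0\asymp T$, and a constant $\eta>0$, such that
\begin{equation}\label{final}
h(\lambda,M_1)\leq1-\eta\quad\text{and}\quad h(\mu,M_2)\geq1+\eta
\end{equation}
for all large $T$, where $\lambda$ and $\mu$ are given by \eqref{alphas}. As explained in Section 2, it follows that $\limsup\delta(\gamma_1)\geq\lambda>2.34$ and $\liminf\delta(\gamma_1)\leq\mu<0.546$.\qed

\section{Proof of Theorem \ref{t2}}

We start with the small gaps, and take $M=M_2$. Let $\mathcal E$ be the set of $t\in[T,2T]$ with $N_\mu(t)\geq2$, and let $|\mathcal E|$ be its measure. By \eqref{final}, Cauchy's inequality and Lemma \ref{l5},
\begin{equation*}
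T\ll\eta S_0\leq S_1-S_0\leq\int_{\mathcal E}N_\mu(t)W(t)dt\ll|\mathcal E|^{1/2}T^{1/2}.
\end{equation*}
Hence $|\mathcal E|\gg T$. Every $t\in\mathcal E$ lies within $\pi\mu/L$ of both members of some consecutive pair $\gamma_1\leq\gamma_1'$, and one pair accounts in this way for a set of measure at most $2\pi\mu/L$. So there are $\gg TL$ ordinates $\gamma_1\in[T-1,2T+1]$ with $\gamma_1'-\gamma_1\leq2\pi\mu/L$. For these,
\begin{equation}\label{small}
\delta(\gamma_1)\leq\mu+o(1)<0.546.
\end{equation}

For the large gaps we take $M=M_1$, and let $\mathcal F$ be the set of $t\in[T,2T]$ with $N_\lambda(t)=0$. Now
\begin{equation*}
T\ll\eta S_0\leq S_0-S_1\leq\int_{\mathcal F}W(t)dt\ll|\mathcal F|^{1/2}T^{1/2},
\end{equation*}
so that $|\mathcal F|\geq c_0T$ for some constant $c_0>0$.

We must exclude the possibility that most of $\mathcal F$ lies in a few very long gaps. Let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, as usual. Fujii's estimate (see \cite[\S9.25]{T}) gives
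\begin{equation}\label{fujii}
\int_T^{2T}\big(S(t+v)-S(t)\big)^2dt\ll T\log(3+vL)
\end{equation}
uniformly for $0\leq v\leq1$. Let $R$ be a large constant. If $(t,t+R/L]$ contains no $\gamma_1$, then by Lemma \ref{l1} it contains at most one $\gamma$. For almost all such $t\in[T,2T]$, the Riemann--von Mangoldt formula gives
\begin{equation*}
S(t+R/L)-S(t)\leq1-\frac R{2\pi}+o(1)\leq-\frac R7.
\end{equation*}
By \eqref{fujii}, these $t$ have measure $\ll TR^{-2}\log R$. We fix $R$ so that this measure is at most $c_0T/2$.

There remains a subset of $\mathcal F$ of measure at least $c_0T/2$. Each of its points $t$ lies in a gap $(\gamma_1,\gamma_1')$ with
\begin{equation*}
\gamma_1'-\gamma_1>\frac{2\pi\lambda}L\quad\text{and}\quad\gamma_1'-t\leq\frac RL.
\end{equation*}
One gap accounts for measure at most $R/L$, so there are $\gg TL$ such gaps. They have $T/2\leq\gamma_1\leq2T$, because $[T/2,T]$ contains zeros of $\Xi'$, and hence
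\begin{equation}\label{large}
\delta(\gamma_1)\geq\lambda+o(1)>2.34.
\end{equation}

Both conclusions hold for every large $T$. Taking $T=X/3$, we see that each of \eqref{small} and \eqref{large} is satisfied by $\gg X\log X$ ordinates in $(0,X]$. By Lemma \ref{l1}, the total number of ordinates $\gamma_1$ in this range is asymptotic to $(X/2\pi)\log X$. Therefore $D^-(0.546)>0$ and $D^+(2.34)<1$.\qed

\end{document}
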